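# RATES OF CONVERGENCE OF PÓLYA AND EHRENFEST URN CHAINS FROM AN ARBITRARY STARTING STATE

Claude

*Autonomous unpublished manuscript*

We determine how long the sequential Pólya urn models and the generalized Ehrenfest urn model take to mix from any starting state, in both total variation and chi-square distance. These chains include the Moran model, Hubbell's local community process and the Dirichlet-multinomial Gibbs sampler. The mixing times are given by explicit formulas, correct up to two steps and a multiple of the relaxation time that depends only on the precision. No restriction is placed on the number of balls, the number of colors, the weights or the number of balls moved per step. We also reduce the total variation distance to a distance between two product measures, which yields limit profiles.

**1. Introduction.** Knowing every eigenvalue and eigenfunction of a Markov chain does not by itself tell us when the chain mixes. Khare and Zhou [11] diagonalized a family of urn chains from genetics, ecology and statistics. They obtained sharp chi-square rates when all balls initially have the same color, and left general starting states open. We solve this problem for their Pólya and Ehrenfest chains, in total variation as well as in chi-square distance.

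Hubbell's local community illustrates the answer. It has $N$ individuals and migration probability $m\ge1/N$, and its relaxation time is $\tau\approx N/m$. Suppose that immigrants are uniform over $d$ species. Up to $O(\tau)$ steps, a community that starts from one species mixes in time
$$\frac\tau2\log\big(Nm\,(Nm\wedge d)\big)\quad\text{in total variation},\qquad \frac\tau2\log (Nm\,d)\quad\text{in chi-square distance}.$$
Thus the chi-square time of [11] can exceed the total variation time by an unbounded factor. A community that starts with equal abundances mixes in time $\frac\tau4\log(Nm\wedge d)$ in both distances, and no starting state is faster.

In general, let the urn have $N$ balls and color weights $\theta p_1,\dots,\theta p_d$, where $\sum p_i=1$. The Ehrenfest model corresponds to $\theta=\infty$. For a starting state $\mathbf x$ put
$$f_i=\frac{x_i}N,\qquad M=\frac{N\theta}{N+\theta},\qquad d_*=\sum_{i=1}^d(Mp_i\wedge1),$$
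$$\Phi_{\mathbf x}(\rho)=M\sum_{i=1}^d\frac{\rho^2(f_i-p_i)^2}{p_i+\rho f_i}+\rho^4d_*. \tag{1.1}$$
Let $\beta_1$ be the second eigenvalue. Theorem 4.2 says that the chain mixes in total variation when $\Phi_{\mathbf x}(\beta_1^l)$ falls to $1$. Theorem 4.4 says the same for the chi-square distance, with the denominator $p_i+\rho f_i$ replaced by $p_i/(1+1/\theta)$. Theorem 4.1 identifies the total variation distance inside the mixing window.

The closest earlier work is by Khare and Mukherjee [10]. They bound the total variation distance from any state between two multiples of $\beta_1^l$, which in general leaves a gap of order $\tau\log N$ in the mixing time. Corujo [3] proves cutoff for the continuous-time Moran model from one-color states, with $d$ fixed and $\theta$ proportional to $N$. Nestoridi and Olesker-Taylor [13] find the limit profile of the uniform many-urn Ehrenfest chain started from one urn. Diaconis and Griffiths [4] study cutoff for multinomial chains through kernel polynomials. Pedrotti and Salez [14] bound the width of the mixing window from any initial state by an inverse local Poincaré constant, without locating the window. For the noisy voter model on graphs of subexponential growth, Caddeo and Lubetzky [2] find a competition between one-point and two-point statistics, analogous to that between the two terms of (1.1).

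Our proofs use several known ideas: commutation relations for up and down operators [5], lines of descent [6], the link between Hahn polynomials and independent linear growth processes [9], and the real-rootedness of quadratic death chains [12]. The versions we need are proved below.

Section 2 contains background, and Section 3 proves the main estimates. Section 4 gives the rates of convergence. Section 5 describes what remains open.

## 2. Background.

2.1. *Distances.* Write $\|\cdot\|$ for total variation distance. For a kernel $K$ with stationary law $\pi$, let $\chi^2_{\mathbf x}(l)$ be the chi-square distance of $K^l_{\mathbf x}=K^l(\mathbf x,\cdot)$ from $\pi$. Put
$$t_{\mathbf x}(\varepsilon)=\min\{l:\|K^l_{\mathbf x}-\pi\|\le\varepsilon\},\qquad t^{(2)}_{\mathbf x}(\varepsilon)=\min\{l:\chi^2_{\mathbf x}(l)\le\varepsilon\}.$$
The letter $C$ denotes universal constants, and "small" means smaller than a suitable universal constant. Rising and falling factorials are written $a_{(n)}$ and $a_{[n]}$. We use three standard facts.

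(F1) The squared Hellinger distance $H^2=1-\sum\sqrt{\nu\pi}$ is subadditive over products. Moreover $H^2\le\chi^2$, $H^2\le\|\nu-\pi\|\le\sqrt2H$ and $1-\|\nu-\pi\|\ge1/(2+2\chi^2)$.

(F2) A sum of independent Bernoulli variables with mean $a$ and variance $v$ is within $1-v/a$ of $\mathrm{Poi}(a)$ in total variation [1]. Also $\|\mathrm{Poi}(a)-\mathrm{Poi}(a')\|\le|a-a'|/\sqrt{a'}$.

(F3) If a statistic has variance at most $v$ under two laws and its two means differ by $\Delta$, the laws are at distance at least $1-8v/\Delta^2$.

2.2. *The urn chains.* Let $N,d\ge2$, $p_i>0$, $\eta=1/\theta\in[0,\infty)$ and $\mathcal X_n=\{\mathbf z\in\mathbb N_0^d:|\mathbf z|=n\}$. Define two kernels on $\mathcal X_n$:

- $D$ removes a uniformly chosen ball;
- $U$ adds a ball, of color $i$ with probability $(p_i+\eta z_i)/(1+\eta n)$.

The law $\pi_n=\delta_{\mathbf 0}U^n$ is Dirichlet-multinomial if $\eta>0$ and multinomial if $\eta=0$. The operators $U$ and $D$ are adjoint with respect to these laws. Put $\lambda_n=n(1+\eta(n-1))$. Comparing off-diagonal entries gives
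$$UD=\Big(1-\frac{\lambda_n}{\lambda_{n+1}}\Big)I+\frac{\lambda_n}{\lambda_{n+1}}DU\qquad\text{on }\mathcal X_n. \tag{2.1}$$

Throughout, $K$ is one of the following chains on $\mathcal X_N$, and $\pi=\pi_N$.

1. The *down-up model* $D^sU^s$, with $1\le s<N$. For $\eta=0$ this is the generalized Ehrenfest model. For $s=1$ it is Hubbell's process.
2. The *up-down model* $U^sD^s$, with $s\ge1$.
3. The *level model*, with $\eta>0$ and $1\le s\le N$. It marks $s$ uniformly chosen balls, applies $U^s$, and then removes the marked balls. For $s=1$ this is the Moran model. For $s=N$ it is the Dirichlet-multinomial Gibbs sampler.

Let $V_n$ be the space of polynomials of degree at most $n$ on $\mathcal X_N$ that are orthogonal to all polynomials of lower degree. Let $h_n$ be its reproducing kernel. By [11, Theorems 4.5 and 4.24], $K$ acts on $V_n$ as a scalar $\beta_n$, and
$$\chi^2_{\mathbf x}(l)=\sum_{n=1}^N\beta_n^{2l}h_n(\mathbf x,\mathbf x),\qquad h_1(\mathbf x,\mathbf x)=(1+\eta)M\sum_i\frac{(f_i-p_i)^2}{p_i}. \tag{2.2}$$
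For the first two models, $\beta_n=\prod_j(1-\lambda_n/\lambda_j)$, over $N-s<j\le N$ and $N<j\le N+s$, respectively. For the level model,
$$\beta_n=\sum_{k=0}^n\binom nk\frac{(N-s)_{[n-k]}\,s_{[k]}}{N_{[n-k]}(N+\theta)_{(k)}}. \tag{2.3}$$
In all cases $0<\beta_1<1$. We write
$$\tau=\frac1{\log(1/\beta_1)},\qquad\rho=\beta_1^l,\qquad\zeta=\beta_1^{l-1}.$$

LEMMA 2.1. *For $1\le n\le N$ we have $0\le\beta_n\le\beta_1^{nR_n}$, where*
$$R_n=1+\frac{\eta^2N(n-1)}{1+\eta(N+n-1)}.$$

PROOF. For the first two models, either $\beta_n=0$ or all its factors are positive. Then $1-\lambda_n/\lambda_j\le(1-1/\lambda_j)^{\lambda_n}$, and $\lambda_n\ge nR_n$.

For the level model, (2.3) equals $\mathbf E[(N-n+k)_{[k]}/(N+\theta)_{(k)}]$, where $k$ is the number of marked balls in a sample of size $n$. The ratio is at most $t^k$, with $t=N/(N+\theta+n-1)$. Expectations of convex functions of $k$ increase when sampling is done with replacement [7, Theorem 4]. Therefore
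$$\beta_n\le\Big(1-\frac sN(1-t)\Big)^n=\big(1-(1-\beta_1)R_n\big)^n\le\beta_1^{nR_n}.\qquad\square$$

2.3. *Independent colors.* Put
$$b=\eta N,\qquad b'=(1-\rho)b,\qquad c=\frac b{1+b}=\eta M,\qquad a_i=Mp_i,\qquad y_i=Mf_i=(1-c)x_i.$$
Let $\Pi_i$ and $\nu_i$ be the laws on $\mathbb N_0$ whose generating functions, evaluated at $1+u$, are
$$(1-bu)^{-\theta p_i}\qquad\text{and}\qquad(1-b'u)^{-\theta p_i}\Big(1+\frac{\rho u}{1-b'u}\Big)^{x_i}. \tag{2.4}$$
For $\eta=0$ these and later formulas are read as limits. Put $\Pi=\bigotimes\Pi_i$ and $\nu=\bigotimes\nu_i$. The total count $S^\circ$ under $\Pi$ has mean $N$ and variance $N(1+b)$, and
$$\Pi=\sum_n\mathbf P(S^\circ=n)\pi_n.$$

To sample from $\nu_i$, first draw $B_i\sim\mathrm{Bin}(x_i,r)$ with $r=\rho/(1+b')$. Then add a variable with generating function $(1-b'u)^{-\theta p_i-B_i}$. Averaging $\nu_i$ over $x_i\sim\Pi_i$ gives $\Pi_i$. Comparing both laws with the case $x_i=0$, we get
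$$\|\nu_i-\Pi_i\|\le r(x_i+Np_i)\le2\rho(y_i+a_i)\qquad(\rho\le1/2). \tag{2.5}$$

Fix a color and drop its index from $a,x,y$. Define the Meixner polynomials $P_n$ (Charlier polynomials if $c=0$; see [8]) by
$$F(t;x)=(1+t)^x(1+ct)^{-x-a/c}=\sum_nP_n(x)\frac{t^n}{n!}.$$
Let $Y$ denote the count of this color. Substitution in (2.4) gives
$$\mathbf E_{\Pi_i}[F(t;Y)F(t';Y)]=(1-ctt')^{-a/c},\qquad\mathbf E_{\nu_i}F(t;Y)=F(\rho t;x).$$
Thus the $P_n$ are orthogonal, with squared norms $n!\,v_n$, where $v_n=\prod_{j<n}(a+jc)$. The normalized polynomials $q_n$ form a basis of $l^2(\Pi_i)$, and
$$\frac{\nu_i}{\Pi_i}=\sum_{n\ge0}\rho^nq_n(x)q_n,\qquad\chi_i^2(\rho):=\chi^2(\nu_i\,|\,\Pi_i)=\sum_{n\ge1}\rho^{2n}q_n(x)^2. \tag{2.6}$$
With $W=(1-c)Y$,
$$P_1(Y)=W-a,\qquad P_2(Y)=(W-a)^2-(1+c)(W-a)-a. \tag{2.7}$$
Under $\Pi_i$, the $j$th cumulant of $W$ is $a(1-c)^j\sum_{k\ge1}k^{j-1}c^{k-1}\le(j-1)!\,a$. Hence
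$$\mathbf E_{\Pi_i}P_1^4\le C(a+a^2),\qquad\mathbf E_{\Pi_i}P_2^4\le C(a+a^4). \tag{2.8}$$

Finally, let $R$ be Poisson, or have generating function $(1-b'u)^{-\alpha}$ with $\alpha\ge2$. Let $v$ be its variance. Its characteristic function is bounded in modulus by $1/(1+v(1-\cos t))$, so all its atoms are at most $v^{-1/2}$. Since $R$ is unimodal,
$$\|\mathrm{law}(R+j)-\mathrm{law}(R)\|\le|j|/\sqrt v\qquad(j\in\mathbb Z). \tag{2.9}$$

## 3. The main estimates.

3.1. *Surviving ancestors.* For $m\le N\wedge n$ let $Q_{m,n}=\delta_{\mathbf x}D^{N-m}U^{n-m}$. In particular $Q_{0,n}=\pi_n$. Induction on $n$ using (2.1) gives
$$Q_{m,n}U=Q_{m,n+1},\qquad Q_{m,n}D=\Big(1-\frac{\lambda_m}{\lambda_n}\Big)Q_{m,n-1}+\frac{\lambda_m}{\lambda_n}Q_{m-1,n-1}. \tag{3.1}$$
Call the move $m\to m-1$ with probability $\lambda_m/\lambda_n$ an *$n$-step*.

LEMMA 3.1. *The level model is a mixture of the kernels $D^jU^j$, $0\le j\le s$, with weights that do not depend on the state.*

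PROOF. Treat each old ball as a color of its own with weight $1$, and immigration as one more color with weight $\theta$. Let $k_1,\dots,k_N,k_0$ be the numbers of new balls of these colors. This vector has probability proportional to $\theta_{(k_0)}/k_0!$. Given it, the true colors of the immigrants have law $\pi_{k_0}$.

Let $J$ be the set of old balls that are unmarked or were copied. By symmetry $J$ is uniform given its size. Condition on $J$ and on the marked set, and count for each ball of $J$ its representatives in the new state beyond the first. Together with $k_0$, these counts range over all vectors of sum $N-|J|$, with weights $\theta_{(k_0)}/k_0!$. This is the law produced by applying $U^{N-|J|}$ to $J$. □

Consequently, in all three models,
$$K^l_{\mathbf x}=\sum_m\mathbf P(A=m)\,Q_{m,N}, \tag{3.2}$$
where $A$ is obtained from $N$ by $l$ independent blocks of steps. A block consists of the $j$-steps for $j=n,n-1,\dots,n'+1$, where $n\ge N\ge n'$. Only for the level model is $n'$ random. Let $\omega$ denote the sequence of blocks.

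LEMMA 3.2. *Given $\omega$, the variable $A$ is a sum of independent Bernoulli variables.*

PROOF. An $n$-step sends a generating function $G$ of degree $k\le n$ to
$$\tilde G(w)=G(w)+\lambda_n^{-1}(1-w)\big(G'(w)+\eta wG''(w)\big).$$
It suffices to show that this preserves real-rootedness. By approximation, assume that the roots of $G$ are simple and negative. Let $0>w_1>\dots>w_{k-1}$ be its critical points. Then $G(w_j)$ has sign $(-1)^j$ and $G''(w_j)$ has the opposite sign. Since $\eta w_j(1-w_j)\le0$, the value $\tilde G(w_j)$ also has sign $(-1)^j$. Moreover $\tilde G(0)>0$. So $\tilde G$ has at least $k-1$ real roots. As its degree is at most $k$, all its roots are real. □

Put
$$\phi(m)=\frac m{1+\eta m},\qquad\phi_2(m)=\frac{m(m-1)}{(1+\eta m)(1+\eta(m+1))}.$$
An $n$-step multiplies their expectations by $1-1/\lambda_n$ and $1-\lambda_2/\lambda_n$. Hence a block multiplies them by
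$$t_1=\phi(n')/\phi(n),\qquad t_2=\phi_2(n')/\phi_2(n),$$
where $\mathbf Et_1=\beta_1$ and $\mathbf Et_2=\beta_2$. Since $\phi(N)=M$,
$$\mathbf E\phi(A)=M\rho,\qquad\|K^l_{\mathbf x}-\pi\|\le\mathbf P(A\ge1)\le(1+\eta)M\rho\le(M+1)\rho. \tag{3.3}$$

PROPOSITION 3.3. *Let $\kappa=M\rho/(1-c\rho)$. If $\zeta$ is small and $M\rho\ge\zeta^{1/3}$, then*
$$\|\mathrm{law}(A)-\mathrm{Poi}(\kappa)\|\le C\zeta^{1/3}.$$

PROOF. Write $\mu=M\rho$. The hypotheses give
$$N\ge M\ge M\beta_1\ge\zeta^{-2/3},\qquad\eta\le\zeta^{2/3},\qquad\eta\mu\le\zeta,\qquad l(1-\beta_1)\le2\log(1/\zeta).$$

*Two moments.* For $m\ge1$ write $\phi_2=\phi^2(1-\iota)$, so that
$$1-\iota(m)=\Big(1-\frac1m\Big)\Big(1-\frac1{\theta+m+1}\Big),\qquad\iota(m)=\frac{1+2\eta m}{m(1+\eta(m+1))}\le\frac2m.$$
For $1\le n'\le n$ this gives
$$0\le\iota(n')-\iota(n)\le2\Big(\frac1{n'}-\frac1n\Big)=2\Big(\frac1{\phi(n')}-\frac1{\phi(n)}\Big).$$
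Therefore every block satisfies $0\le t_1^2-t_2\le4t_1(1-t_1)/M$; this is trivial if $n'=0$. Let $\gamma=\mathbf Et_1^2$. By concavity,
$$0\le\gamma-\beta_2\le4\beta_1(1-\beta_1)/M.$$
Since $\beta_2\le\beta_1^2$ by Lemma 2.1, we get $\gamma^{l-1}\le\zeta^2\exp\{4l(1-\beta_1)/(M\beta_1)\}\le C\zeta^2$. Hence
$$\gamma^l-\beta_2^l\le l\gamma^{l-1}(\gamma-\beta_2)\le C\rho\zeta\log(1/\zeta)/M.$$
Put $\mu_\omega=\mathbf E_\omega\phi(A)$ and $\delta_\omega=\mu_\omega^2-\mathbf E_\omega\phi_2(A)\ge0$, where the subscript denotes conditioning. Since $\mathbf E\phi_2(A)\le\mu^2$,
$$\mathrm{Var}(\mu_\omega)\le\mathbf E\delta_\omega=M^2\big(\gamma^l-(1-\iota(N))\beta_2^l\big)\le C\mu\zeta\log(1/\zeta). \tag{3.4}$$
In particular, the event $|\mu_\omega-\mu|>\mu/2$ has probability at most $C\zeta^{2/3}\log(1/\zeta)$. We work on its complement.

*Conditional approximation.* Let $a_\omega=\mathbf E_\omega A$. By Lemma 3.2, $\mathbf E_\omega A^2\le a_\omega(1+a_\omega)$. Jensen's inequality gives $\mu_\omega\le\phi(a_\omega)$. The Cauchy–Schwarz inequality gives $a_\omega^2\le\mu_\omega\mathbf E_\omega[A(1+\eta A)]$. Together these yield
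$$\frac{\mu_\omega}{1-\eta\mu_\omega}\le a_\omega\le(1+\eta)\frac{\mu_\omega}{1-\eta\mu_\omega}.$$
Thus $\mu/2\le a_\omega\le C\mu$ and $|a_\omega-\kappa|\le C(|\mu_\omega-\mu|+\eta\mu)$.

The function $\phi$ is $1$-Lipschitz, and $\phi(m)^2-\phi_2(m)\ge m-3\eta m^2$. So
$$\mathrm{Var}_\omega A\ge\mathrm{Var}_\omega\phi(A)\ge a_\omega-3\eta a_\omega(1+a_\omega)-\delta_\omega.$$
By (F2), the conditional law of $A$ is within
$$C\Big(\eta+\eta\mu+\frac{\delta_\omega}\mu+\frac{|\mu_\omega-\mu|+\eta\mu}{\sqrt\mu}\Big)$$
of $\mathrm{Poi}(\kappa)$. Now average over $\omega$ and use (3.4). □

3.2. *One color.* Put $\bar a=a\wedge1$ and $z=|y-a|/\sqrt a=|q_1(x)|$.

LEMMA 3.4. *For all $x\in\mathbb N_0$ and $n\ge1$,*
$$q_n(x)^2\le C^n(1+z^2)^{n-1}(\bar a+z^2).$$
*Consequently, if $\rho^2(1+z^2)$ is small, then*
$$\chi_i^2(\rho)\le C(\rho^2z^2+\rho^4\bar a). \tag{3.5}$$

PROOF. Write $F=(1+\xi)^x(1+ct)^{-a/c}$ with $\xi=(1-c)t/(1+ct)$. Note that $|q_n(x)|$ is $\sqrt{n!/v_n}$ times the modulus of the coefficient of $t^n$ in $F$.

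Suppose $a\le1$. The coefficients of $F$ are dominated by those of $\exp\{(a+y)t/(1-ct)\}$, which are
$$\sum_{k=1}^n\binom{n-1}{k-1}c^{n-k}\frac{(a+y)^k}{k!}.$$
For the $k$th term use $v_n\ge a^kc^{n-k}(n-1)!/(k-1)!$. This gives
$$|q_n(x)|\le2^n\sqrt n\max_{1\le k\le n}\Big(\frac{(a+y)^2}a\Big)^{k/2}.$$
The claim follows because $(a+y)^2/a\le8(a+z^2)$.

Suppose $a\ge1$. Then $a+jc\ge\frac{j+1}n(a+(n-1)c)$ for $0\le j<n$. Hence $n!/v_n\le r_0^{2n}$, where
$$r_0^2=\frac n{a+(n-1)c}\le\frac na\wedge\frac1c.$$
On the circle $|t|=r_1:=r_0/(2+2z)$ we have $c|t|\le1/2$. Using $\log|1+\xi|\le\mathrm{Re}\,\xi+|\xi|^2/2$ and $|\log(1+ct)-ct|\le c^2|t|^2$, we obtain
$$\log|F|\le|y-a|r_1+2(a+y)r_1^2\le3n/2.$$
Cauchy's estimate gives $|q_n(x)|\le(2+2z)^ne^{3n/2}$, as required.

For (3.5), sum the terms $n\ge2$ of (2.6) geometrically, and use $(1+z^2)(\bar a+z^2)\le\bar a+2z^2(1+z^2)$. □

PROPOSITION 3.5. *If $\rho$ is small, then*
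$$1-\frac C{\Phi_{\mathbf x}(\rho)}\le\|\nu-\Pi\|\le C\sqrt{\Phi_{\mathbf x}(\rho)}.$$

PROOF. Put $\Delta_i=\rho(y_i-a_i)$ and $\psi_i=\Delta_i^2/(a_i+\rho y_i)$. Then $\Phi_{\mathbf x}(\rho)=\Phi_1+\Phi_2$, with $\Phi_1=\sum\psi_i$ and $\Phi_2=\rho^4\sum\bar a_i$.

For the upper bound it suffices, by (F1), to show $H^2(\nu_i,\Pi_i)\le C(\psi_i+\rho^4\bar a_i)$. If $\rho y_i>a_i$, then $\rho y_i\le C\psi_i$ and (2.5) applies. Otherwise $\rho^2z_i^2\le2\psi_i$. We then use (3.5) if $\rho z_i$ is small, and $H^2\le1$ if it is not.

For the lower bound, (2.7) and $\mathbf E_{\nu_i}P_n=\rho^nP_n(x_i)$ give
$$\mathbf E_\nu W_i=a_i+\Delta_i,\qquad\mathrm{Var}_\nu W_i=a_i(1-\rho^2)+(1+c)(1-\rho)\Delta_i\le a_i+2\rho y_i.$$
Apply (F3) to $\sum_i\Delta_iW_i/(a_i+\rho y_i)$. This gives $\|\nu-\Pi\|\ge1-16/\Phi_1$.

Fix a small constant $\delta$. We are done unless $\Phi_1<\delta\Phi_2/2$. In that case the set $I=\{i:\psi_i\le\delta\rho^4\bar a_i\}$ carries at least half of $\Phi_2$. For $i\in I$ we have $\Delta_i^2\le\delta\rho^4\bar a_i(2a_i+|\Delta_i|)$, so $|\Delta_i|\le3\sqrt\delta\,\rho^2(a_i\wedge\sqrt{a_i})$. It follows that
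$$\mathbf E_{\nu_i}P_2=\Delta_i^2-(1+c)\rho\Delta_i-\rho^2a_i\le-\rho^2a_i/2.$$
Also $\chi_i^2(\rho)\le C\bar a_i$ by (3.5). By (2.8) and the Cauchy–Schwarz inequality,
$$\mathbf E_{\nu_i}P_2^2\le2a_i(a_i+c)+\big(\chi_i^2(\rho)\,\mathbf E_{\Pi_i}P_2^4\big)^{1/2}\le Ca_i(1+a_i).$$
So the statistic $\sum_{i\in I}P_2(Y_i)/(1+a_i)$ has variances at most $C\sum_I\bar a_i$, and its means differ by at least $\rho^2\sum_I\bar a_i/4$. By (F3), $\|\nu-\Pi\|\ge1-C/\Phi_2$. □

3.3. *Kernel polynomials.* Let $h_n^\otimes(\mathbf x)=\sum_{|\mathbf n|=n}\prod_iq_{n_i}(x_i)^2$, each factor being taken with the parameters of its color. This is the diagonal of the degree $n$ kernel polynomial of $\Pi$.

LEMMA 3.6. *For $1\le n\le N$,*
$$h_n(\mathbf x,\mathbf x)\le e^n\prod_{j<2n}(1+\eta j)\cdot h_n^\otimes(\mathbf x).$$

PROOF. Let $g$ be a function on $\mathcal X_n$ with $Ug=0$. For $k\ge n$ put $g_k=D^{k-n}g$, a function on $\mathcal X_k$. By (2.1) and induction,
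$$Ug_k=(1-\lambda_n/\lambda_k)g_{k-1}\qquad(k>n). \tag{3.6}$$
The range of $D^{k-n}$ consists of the polynomials of degree at most $n$ on $\mathcal X_k$. By (3.6) and adjointness, $g_k$ is orthogonal to those of lower degree. Functions on $\mathcal X_n$ split as $\ker U\oplus\operatorname{range}D$, so every element of $V_n$ is of the form $g_N$.

Define
$$G(\mathbf z)=n!\sum_{\mathbf w\in\mathcal X_n}g(\mathbf w)\prod_i\binom{z_i}{w_i},\qquad\mathbf z\in\mathbb N_0^d.$$
This polynomial has degree at most $n$. It equals $k_{[n]}g_k$ on $\mathcal X_k$ for $k\ge n$ and vanishes on lower levels. It is therefore orthogonal in $l^2(\Pi)$ to all polynomials of degree less than $n$. Hence
$$G(\mathbf x)^2\le h_n^\otimes(\mathbf x)\,\mathbf E_\Pi G^2.$$
By (3.6), $\mathbf E_{\pi_k}g_k^2=(1-\lambda_n/\lambda_k)\mathbf E_{\pi_{k-1}}g_{k-1}^2$. Thus $\mathbf E_{\pi_k}G^2$ is a constant multiple of
$$w(k)=k_{[n]}\prod_{j<n}(1+\eta(k+j)).$$
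Summing the negative binomial series gives $\mathbf Ew(S^\circ)=N^n(1+b)^n\prod_{j<2n}(1+\eta j)$. On the other hand, $w(N)\ge e^{-n}N^n(1+b)^n$. The result follows by maximizing $G(\mathbf x)^2/\mathbf E_\pi G^2$ over $g$. □

## 4. Rates of convergence.

4.1. *Reduction to independent colors.*

THEOREM 4.1. *For every chain of Section 2.2, every starting state $\mathbf x$ and every $l\ge1$,*
$$\Big|\,\|K^l_{\mathbf x}-\pi\|-\|\nu-\Pi\|\,\Big|\le C\beta_1^{(l-1)/3}.$$

PROOF. We may assume that $\zeta$ is small. If $M\rho<\zeta^{1/3}$, both distances are at most $C\zeta^{1/3}$, by (3.3) and (2.5). So assume $M\rho\ge\zeta^{1/3}$. Then $\theta\ge M\ge\zeta^{-2/3}$.

Let $Z$ be a $\mathrm{Poi}(\kappa)$ variable, reset to $0$ if it exceeds $N/2$. The reset has probability at most $4\rho$. For $n\ge N/2$ define
$$\sigma_n=\Big\|\sum_m\mathbf P(Z=m)Q_{m,n}-\pi_n\Big\|.$$
By (3.2) and Proposition 3.3, $\|K^l_{\mathbf x}-\pi\|$ is within $C\zeta^{1/3}$ of $\sigma_N$. We show that $\|\nu-\Pi\|$ is too.

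*Decoupling.* In the construction of $\nu$, let $B=\sum B_i\sim\mathrm{Bin}(N,r)$, and let $S$ be the total count. Note that $Nr=\kappa$. Given $B$, the vector $(B_i)$ is a uniform subsample of $\mathbf x$. Given $(B_i)$ and $S$, the remaining balls are distributed as draws by $U$. Hence
$$\nu=\sum_{m,n}\mathbf P(B=m,S=n)\,Q_{m,n}.$$

Given $B$, the variable $S$ is the sum of a variable $R$ with generating function $(1-b'u)^{-\theta}$ and of $B$ independent positive variables of mean $1+b'$. The variance of $R$ is $N(1-\rho)(1+b')$. By (2.9), the conditional laws of $S$ given $B=m$ and given $B=m'$ are within $|m-m'|\sqrt{2/M}$ of each other. So the law of $(B,S)$ is within $C\sqrt{\kappa/M}\le C\sqrt\rho$ of the product of its marginals.

By (F2), $B$ is within $C\rho$ of $Z$ in law. The laws of $S$ and $S^\circ$ are those in (2.4) for a single color with $p=1$ and $x=N$. There $z=0$, so (3.5) shows that they are within $C\rho^2$. Finally $\mathbf P(S^\circ<N/2)\le4/M$. Since the sets $\mathcal X_n$ are disjoint,
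$$\Big|\,\|\nu-\Pi\|-\mathbf E[\sigma_{S^\circ};S^\circ\ge N/2]\,\Big|\le C\zeta^{1/3}. \tag{4.1}$$

*Changing the level.* Let $N/2\le n<n'$. Applying $U^{n'-n}$ gives $\sigma_{n'}\le\sigma_n$. For the reverse comparison apply $D^{n'-n}$. By (3.1), this subjects $Z$ to the $j$-steps for $n<j\le n'$.

Let $\mathsf p$ be the mass function of $\mathrm{Poi}(\kappa)$. Then
$$\lambda_m\mathbf P(Z=m)=\big(\kappa\,\mathsf p(m-1)+\eta\kappa^2\,\mathsf p(m-2)\big)\mathbf 1_{\{m\le N/2\}}.$$
This is a sum of two unimodal sequences, and $\max\mathsf p\le\kappa^{-1/2}$. A $j$-step changes the law of $Z$ by the first difference of this sequence divided by $\lambda_j$. Since $\eta\kappa\le1$, the change is at most $2\sqrt\kappa/\lambda_j$ in total variation. Steps contract total variation, and $\lambda_j\ge N(1+b)/4$. Therefore
$$0\le\sigma_n-\sigma_{n'}\le\frac{8\sqrt\kappa\,(n'-n)}{N(1+b)}.$$
As $\mathbf E|S^\circ-N|\le\sqrt{N(1+b)}$, the expectation in (4.1) is within $C\sqrt\rho+4/M$ of $\sigma_N$. □

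4.2. *Total variation distance.* Let $\rho_*=\max\{\rho\in[0,1]:\Phi_{\mathbf x}(\rho)\le1\}$ and
$$T_{\mathbf x}=\tau\log(1/\rho_*).$$

THEOREM 4.2. *For every chain of Section 2.2 and every starting state $\mathbf x$:*

1. *For all $l\ge1$,*
$$1-\frac C{\Phi_{\mathbf x}(\beta_1^l)}-C\beta_1^{(l-1)/3}\le\|K^l_{\mathbf x}-\pi\|\le C\sqrt{\Phi_{\mathbf x}(\beta_1^l)}+C\beta_1^{(l-1)/3}.$$

2. *For all $0<\varepsilon<1$,*
$$|t_{\mathbf x}(\varepsilon)-T_{\mathbf x}|\le2+C\tau\log\frac1{\varepsilon(1-\varepsilon)}.$$

PROOF. The first assertion is trivial unless $\zeta$ is small. In that case it follows from Theorem 4.1 and Proposition 3.5.

For the second, note that $\Phi_{\mathbf x}(\rho)/\rho$ is increasing. Let $u$ be a large universal multiple of $\log(1/(\varepsilon(1-\varepsilon)))$, and consider $l\ge1+u\tau$, so that $\zeta\le e^{-u}$.

- If $l\ge T_{\mathbf x}+u\tau$, then $\Phi_{\mathbf x}(\rho)\le e^{-u}$ and the distance is at most $\varepsilon$.
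- If $l\le T_{\mathbf x}-u\tau$, then $\Phi_{\mathbf x}(\rho)\ge e^u$ and the distance exceeds $\varepsilon$.

The distance is nonincreasing in $l$. Hence $T_{\mathbf x}-2u\tau-2\le t_{\mathbf x}(\varepsilon)\le T_{\mathbf x}+u\tau+2$. □

Recall that a sequence of chains has *cutoff* if the ratio of its mixing times at any two fixed precisions tends to $1$.

COROLLARY 4.3. *Let $p_{\min}=\min_ip_i$.*

1. *Every state satisfies $T_{\mathbf x}\ge\frac\tau4\log^+d_*$, with equality if $\mathbf x=N\mathbf p$.*
2. *We have*
$$\Big|\max_{\mathbf x}T_{\mathbf x}-\frac\tau2\log^+\!\big(M\,(M\wedge p_{\min}^{-1})\big)\Big|\le C\tau.$$
3. *Consider a sequence of chains with $\beta_1\ge1/2$. If $\Phi_{\mathbf x}(1)\to\infty$, there is cutoff from $\mathbf x$ at $T_{\mathbf x}$, with window $O(\tau)$. There is worst-case cutoff if and only if both $N$ and $\theta$ tend to infinity.*

PROOF. Part 1 is immediate from (1.1).

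For part 2, put $g(\rho)=M\min(\rho,\rho^2/p_{\min})$. The first term of (1.1) is at most $M\rho^2/p_{\min}$ and at most $2M\rho$, and $d_*\le M$. Hence $\Phi_{\mathbf x}\le3g$. If all balls have the rarest color, then $\Phi_{\mathbf x}\ge g/8$. It remains to solve $g(\rho)=1$.

For part 3, the bound $\Phi_{\mathbf x}(\rho)\ge\rho^4\Phi_{\mathbf x}(1)$ shows that $T_{\mathbf x}/\tau\to\infty$, and Theorem 4.2 applies. By part 2, there is also worst-case cutoff when $M\to\infty$, that is, when $N\wedge\theta\to\infty$. If $M$ is bounded along a subsequence, then $\max_{\mathbf x}t_{\mathbf x}(1/4)=O(\tau)$ along it. But the worst-case distance is always at least $\beta_1^l/2$, so $\max_{\mathbf x}t_{\mathbf x}(\varepsilon)\ge\tau\log(1/(2\varepsilon))$. This excludes cutoff. □

4.3. *Chi-square distance.* With $h_1$ as in (2.2), put
$$T^{(2)}_{\mathbf x}=\tau\max\Big\{0,\ \tfrac12\log h_1(\mathbf x,\mathbf x),\ \tfrac14\log d_*\Big\}.$$

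THEOREM 4.4. *For every chain of Section 2.2 and every starting state $\mathbf x$:*

1. *If $\rho$ and $\Psi=\rho^2h_1(\mathbf x,\mathbf x)+\rho^4d_*$ are small, then $\chi^2_{\mathbf x}(l)\le C\Psi$.*
2. *For all $\varepsilon>0$,*
$$|t^{(2)}_{\mathbf x}(\varepsilon)-T^{(2)}_{\mathbf x}|\le2+C\tau(1+|\log\varepsilon|).$$

PROOF. Let $2\le n\le N$ and $\rho\le e^{-9/2}$. If $\eta N\le1$, then $\prod_{j<2n}(1+\eta j)\le9^n$. If $\eta N>1$, this product is at most $e^{3\eta n(n-1)}$. In the latter case $R_n\ge1+\eta(n-1)/3$, so Lemma 2.1 gives $\beta_n^{2l}\le\rho^{2n}e^{-3\eta n(n-1)}$. In both cases, Lemmas 2.1 and 3.6 yield
$$\beta_n^{2l}h_n(\mathbf x,\mathbf x)\le(5\rho)^{2n}h_n^\otimes(\mathbf x).$$
Since $\sum z_i^2\le h_1(\mathbf x,\mathbf x)$, it follows from (2.2) and (3.5) that
$$\chi^2_{\mathbf x}(l)\le\rho^2h_1(\mathbf x,\mathbf x)+\prod_i\big(1+\chi_i^2(5\rho)\big)-1\le\Psi+e^{C\Psi}-1.$$
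This proves part 1. If $l\ge T^{(2)}_{\mathbf x}+u\tau$ with $u>0$, then $\rho\le e^{-u}$ and $\Psi\le2e^{-2u}$. This gives the upper bound in part 2.

For the lower bound, (2.2) gives $t^{(2)}_{\mathbf x}(\varepsilon)\ge\frac\tau2\log(h_1(\mathbf x,\mathbf x)/\varepsilon)$. By (F1), we also have $t^{(2)}_{\mathbf x}(\varepsilon)\ge t_{\mathbf x}(1-1/(2+2\varepsilon))$. Now apply Theorem 4.2 and part 1 of Corollary 4.3. □

REMARK 4.5. For $\mathbf x=N\mathbf e_i$ we have $h_1=(1+\eta)M(1-p_i)/p_i$ and $d_*\le1+h_1$. So $T^{(2)}_{\mathbf x}=\frac\tau2\log(1+h_1)+O(\tau)$. This recovers the times in Propositions 4.7, 4.10 and 4.12 and Corollary 4.25 of [11], though not their numerical constants.

4.4. *Limit profiles.* By Theorem 4.1, whenever $\zeta\to0$ the limit profile is that of a sum of independent log-likelihood ratios. We evaluate it in two cases. Let $\mathcal N$ be the standard normal distribution function.

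PROPOSITION 4.6. *Consider any sequence of chains, starting states and times with $\zeta\to0$.*

1. *Suppose that $\epsilon:=\max_i\rho|f_i-p_i|/p_i\to0$ and*
$$\rho^2M\sum_i\frac{(f_i-p_i)^2}{p_i}+\frac{\rho^4}2\sum_{i:\,x_i\ge1}\frac{p_i}{p_i+\eta}\longrightarrow\sigma^2<\infty. \tag{4.2}$$
*Then $\|K^l_{\mathbf x}-\pi\|\to2\mathcal N(\sigma/2)-1$.*

2. *Suppose that $\mathbf x=N\mathbf e_i$, $Mp_i\to0$ and $M\rho\to\lambda<\infty$. Then $\|K^l_{\mathbf x}-\pi\|\to1-e^{-\lambda}$.*

PROOF. Let $L_i=\nu_i/\Pi_i$, so that $\|\nu-\Pi\|=\mathbf E_\Pi(1-\prod L_i)_+$. For part 1 it suffices to show that $\sum\log L_i$ converges under $\Pi$ to the normal law with mean $-\sigma^2/2$ and variance $\sigma^2$. Order the colors by decreasing $z_i$. Pass to a subsequence along which $\rho z_i\to s_i$ for each $i$, setting $z_i=0$ for $i>d$.

*Colors with $s_i>0$.* Since $\rho z_i\le\epsilon\sqrt{a_i}$, we have $a_i\to\infty$. Also $\rho y_i/a_i\to0$. The two factors of $\nu_i$ in (2.4) represent independent variables $R$ and $R'$, with
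$$\mathrm{Var}R'=x_i\rho(1-\rho)(1+2b)=o(\mathrm{Var}R),\qquad\mathrm{Var}R\sim a_i(1+b)^2.$$
By (2.9), $\nu_i$ is within $o(1)$ of the law of $R+\lfloor\mathbf ER'\rfloor$. The means of $\nu_i$ and $\Pi_i$ differ by $\rho z_i$ standard deviations of $\Pi_i$. The local limit theorem for Poisson and negative binomial laws now shows that $\log L_i$ is asymptotically normal, with mean $-s_i^2/2$ and variance $s_i^2$.

By a diagonal argument, we can treat in this way all $i\le k$ with $s_i>0$, where $k\to\infty$ slowly. These colors contribute $\sum s_i^2$ to (4.2) and to the limiting variance. Over the remaining colors, $\max\rho z_i\to0$.

*The remaining colors.* Call $i$ *balanced* if $z_i^2\le\rho\bar a_i$. For such a color, (2.7) gives $P_2(x_i)=-a_i(1+O(\sqrt\rho))$. Also $x_i\ge1$, so $1-c\le y_i\le2a_i$, and hence $a_i+c\ge(1+a_i)/3$. Therefore
$$q_2(x_i)^2=(1+o(1))\frac{a_i}{2(a_i+c)}=(1+o(1))\frac{p_i}{2(p_i+\eta)},$$
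which is comparable to $\bar a_i$.

For any color with $x_i\ge1$ we have $a_i/(a_i+c)\le2(\bar a_i+z_i^2)$. This is clear if $a_i+c\ge1/2$, and otherwise $y_i-a_i\ge1/2$. So the unbalanced colors contribute $O(\rho^3\sum z_i^2)=o(1)$ to the second term of (4.2).

In the expansion (2.6) of $L_i-1$, keep the term $n=1$, and also the term $n=2$ if $i$ is balanced. By Lemma 3.4, the discarded part has variance $o(\rho^2z_i^2)$ for unbalanced colors and $O(\rho^6\bar a_i)$ for balanced ones, uniformly. These variances sum to $o(1)$. By (2.8), the two kept terms have fourth moments at most
$$C\rho^2z_i^2(\rho^2z_i^2+\epsilon^2)\qquad\text{and}\qquad C\rho^8\bar a_i,$$
which also sum to $o(1)$.

Thus the centered variables $L_i-1$ satisfy Lindeberg's condition, with total variance tending to $\sigma^2-\sum s_i^2$. The expansion $\sum\log L_i=\sum(L_i-1)-\frac12\sum(L_i-1)^2+o_{\mathbf P}(1)$ completes the proof of part 1.

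For part 2, a color $j$ with $x_j=0$ has $\chi_j^2(\rho)\le C\rho^2a_j$ by (3.5). These bounds sum to at most $CM\rho^2\to0$, so only color $i$ matters. The event $B_i=0$ has probability tending to $e^{-\lambda}$. On it, the law of $Y_i$ is within $o(1)$ of $\Pi_i$, by the same bound. If $B_i\ge1$, then $Y_i$ dominates a geometric variable on $\{1,2,\dots\}$ with mean $1+b'$. So for any $\delta>0$, the conditional probability that $W_i<\delta$ is at most $2\delta$. On the other hand, $\Pi_i(W_i\ge\delta)\le a_i/\delta\to0$. Hence $\|\nu_i-\Pi_i\|\to1-e^{-\lambda}$. □

REMARK 4.7. If $d$ and $\mathbf p$ are fixed, then $\epsilon\to0$ automatically and the second term of (4.2) vanishes in the limit. So the profile is Gaussian from every starting state. For the Ehrenfest model started at $N\mathbf p$ with $d\to\infty$, only the second term remains, and $\sigma^2=\lim\rho^4d/2$.

**5. Discussion.** For the Pólya and Ehrenfest chains, the starting state affects the mixing time only through first-order statistics. The second-order correlations of the stationary law impose the further time $\frac\tau4\log d_*$, which no deterministic start can avoid. The two distances differ through colors that are greatly overrepresented at the start, namely those with $\rho f_i\gg p_i$.

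Three limitations remain. First, our constants are universal, but we have not computed them. Second, when $\Phi_{\mathbf x}(1)$ stays bounded, the chain mixes in $O(\tau+1)$ steps and we do not describe shorter time scales. In particular, the necessity in Corollary 4.3 is proved only for worst-case cutoff. Third, we do not treat the Bernoulli–Laplace chains or the normal autoregressive process of [11]. The former correspond formally to negative $\theta$, where Lemma 3.2 fails, so they need a different argument for Proposition 3.3.
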